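# Courier: A constant-factor routing algorithm for spin-qubit architectures at any qubit density

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin qubit can be shuttled only where a vacancy is available, so routing becomes harder as an array fills up. The beSnake heuristic handles this problem in simulations up to about 72% density, but has no performance guarantee. We introduce Courier, a deterministic polynomial-time router for rectangular arrays with or without diagonal couplings. For every layer of gates and every placement with at least one vacancy, it produces one schedule whose shuttle count and depth are both within a constant factor of their respective optima. The depth guarantee applies when a bounded number of qubits may be pushed toward a vacancy in one cycle. When pushes are unbounded, a variant routes two-qubit gates in depth within a constant factor of optimal, even with a single vacancy. We also determine, up to constants, the optimal cost of entire random circuits on an $L\times L$ array. At density $\rho\ge1/2$ and push length at most $\ell$, it is $\Theta(L)$ shuttles per gate and $\Theta\big(L+L/(\ell(1-\rho))\big)$ cycles per layer.

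## I. Introduction

A quantum compiler must bring the operands of each two-qubit gate next to each other, while adding few operations and little depth. Spin-qubit processors favor doing this by shuttling, which moves a qubit into an empty neighboring dot. Vacancies are therefore a shared resource. Their number and location determine which movements can happen at the same time.

Paraskevopoulos, Almudever and Feld addressed this problem with beSnake [1]. It takes the gates of a layer in turn, moves an operand along a shortest path, and pushes obstructing qubits toward a nearby vacancy. In simulations it clearly outperforms the earlier shuttle-based SWAP router [2]. These results do not show how far its schedules are from optimal, or what is achievable in a nearly full array.

This paper presents Courier, which treats vacancies as vehicles and distributes them according to the work to be done. Its contributions are:

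1. **Near-optimality on every layer.** A single schedule is within a constant factor of both the minimum shuttle count and the minimum depth, for any number and placement of vacancies and any fixed bound on push length (Theorem 1).
2. **Full parallelism from one vacancy.** With unbounded pushes, a layer whose operands are at most $d$ apart is routed in depth $O(d)$, which is optimal (Theorem 2).
3. **The optimal dependence on density.** On entire random circuits, no router improves on our bounds by more than a constant factor, even with full lookahead and a free initial placement (Theorem 3).

To our knowledge, this is the first approximation guarantee for vacancy-limited shuttle routing that holds on every layer and at every density. The results are mathematical. The constants are large, and we report no simulations.

Section II states the problem and Section III reviews earlier work. Section IV presents the algorithm, Section V proves its guarantees, and Section VI concludes.

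## II. Problem statement

The device is an $L_1\times L_2$ array with $L_1,L_2\ge5$. Let $N=L_1L_2$ and $L=\max(L_1,L_2)$. All horizontal and vertical neighbors are coupled, as is an arbitrary subset of diagonal neighbors. This includes both topologies evaluated in [1]. Distances are measured in the maximum norm. There are $n$ qubits on distinct sites and $h=N-n\ge1$ vacancies. The density is $\rho=n/N$.

A *push* of length $j$ uses a simple path $v_0,\dots,v_j$ on which only $v_0$ is vacant. The qubit on each $v_i$, $i\ge1$, moves to $v_{i-1}$. This counts as $j$ shuttles, and each shuttle *starts* at the site its qubit leaves. Equivalently, the vacancy walks from $v_0$ to $v_j$.

A *cycle* consists of pushes and two-qubit gates on pairwise disjoint sites. The operands of a gate must be on coupled sites. A shuttle-based Z gate moves its operand horizontally in one cycle and back in the next. An *$\ell$-schedule* is a sequence of cycles whose pushes have length at most $\ell$, and its *depth* is the number of cycles. For $\ell=1$, a qubit may only enter a dot that is already empty. beSnake places a whole push in one cycle, which corresponds to $\ell=\infty$. We do not use SWAP gates.

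A *layer* is a set of two-qubit and Z gates with disjoint operands. Given a layer and a placement, a schedule must execute every gate at some time. As in [1], the gates need not run in the same cycle. Let $S^*$ be the minimum number of shuttles over all schedules, and let $D^*_\ell$ be the minimum depth of an $\ell$-schedule. These optima may end in any placement.

Two-qubit gates whose operands are already coupled are executed in an initial cycle. The remaining gates are *pending*. For a pending gate $r$, let $d_r$ be the initial distance between its operands, with $d_r=1$ for a Z gate. In every schedule, the operands of $r$ are shuttled at least

$$\max(1,d_r-1)\ge d_r/2 \tag{1}$$

times in total. All implied constants below are absolute.

## III. Related work and its limitations

The closest classical problem is the sliding puzzle. Ratner and Warmuth [3] gave a constant-factor approximation for the number of moves with one blank. Our shuttle estimate follows their idea of accounting for both the displacement of pieces and the travel of the blank. With one blank and single moves, however, no parallelism has to be arranged.

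Alpert [4] studied the worst-case speed of puzzles with many holes. Gozon and Yu [5] allow straight pushes. For $k<\min(m_1,m_2)$ blanks on an $m_1\times m_2$ board, they obtain makespan $\Theta(m_1m_2/k)$ on random instances. Bender et al. [6] approximate one particular task, in which every pair must meet. None of these bounds adapts to an arbitrary distribution of gates and vacancies.

Demaine et al. [7] approximate the makespan of every grid instance within a constant factor. Their robots can rotate around fully occupied loops, so vacancies are never a bottleneck. The same holds for SWAP routing, whose worst-case depth overhead is characterized by the routing number [8, 9].

Recent spin-qubit work includes path and rotation heuristics for error-corrected architectures [10]. It also includes optimization of individual shuttling phases in a model where qubits can pass each other [11]. Table I summarizes the nearest results.

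**Table I.** Comparison with earlier routers. The middle three route to a prescribed final arrangement.

| Method | Motion | Guarantee |
|---|---|---|
| beSnake [1] | Pushes, any topology | None; evaluated by simulation |
| Ratner–Warmuth [3] | One blank | Constant factor for moves |
| Gozon–Yu [5] | Straight pushes | Constant factor for depth on random instances |
| Demaine et al. [7] | Rotations allowed | Constant factor for depth |
| Courier | Shuttles, any $h\ge1$ | Constant factor for both, on every layer |

Our construction borrows constant-size rearrangements [7, 12], shifted quadtrees [13], proportional allocation of processors in a tree [14], and the splitting of trees into balanced pieces [15]. Theorem 3 uses a counting argument, an approach applied to depth overhead in [16]. The new part is an allocation of vacancies across all distance scales that avoids collisions and loses no logarithmic factor in either cost.

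## IV. The Courier routing algorithm

We first replace shuttles by the motion of couriers on a coarser grid. We then treat three cases of increasing generality, followed by the special case of long pushes.

### A. Tiles, couriers and passes

Cut each side of the array into intervals of 5 to 9 sites. Their products are *tiles*. Tiles form a grid with horizontal and vertical adjacency, and $\|x-y\|$ denotes the maximum-norm distance in that grid. A tile is *open* if it initially contains a vacancy.

The *source* $x_r$ and *target* $y_r$ of a pending gate are the tiles initially containing its first and second operand. They coincide for a Z gate. Put

$$w_r=1+\|x_r-y_r\|\le2d_r .$$

A set of gates is *sparse* if no tile contains operands of two of its gates. Each gate conflicts with at most 160 others, so greedy coloring divides the pending gates into at most 161 sparse classes.

A *pass* handles gates from one sparse class. It designates some vacancies, at most one per tile, as *couriers*. The couriers and the operands of its unexecuted gates are *marked*. All other qubits and vacancies are *filler*.

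At the end of a pass we undo its routing shuttles in reverse order. The two shuttles of a Z gate cancel and are not replayed. Undoing at most doubles the cost, and it lets every pass start from the initial placement.

We use the following fact about sliding puzzles [12]. In a rectangle with both sides at least 5, closed walks of the blank realize exactly the even permutations of the other sites. We choose one vacancy as the blank and regard the others as pieces whose moves require no operation. Exchanging two fillers corrects parity. Hence, given two fillers, the marked objects can be arranged arbitrarily. In a rectangle of bounded size this takes $O(1)$ shuttles, found by table lookup.

In a *round*, each courier may do the following, in order:

- pick up a first operand in its tile, if it carries none;
- move with its load to an adjacent tile;
- execute the gate of its load, if it is in the target tile.

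Operands that are not carried stay in their tiles. Between rounds, a tile may hold at most three couriers.

**Lemma 1.** *A round can be implemented by a 1-schedule of depth $O(1)$, with $O(1)$ shuttles for each courier that moves or executes a gate.*

*Proof.* Split the edges of the tile grid into four matchings and process them in turn. For each edge crossed by a courier, use that courier as the blank in the union of the two tiles. Transfer the couriers and loads that cross the edge. Different edges of a matching involve disjoint sites.

At any stage a tile holds at most six couriers, six loads and two other marked operands. It has at least 25 sites, so enough filler remains.

By sparsity, each tile is the target of at most one gate. To execute it, put its operands on adjacent sites or, for a Z gate, put the courier horizontally next to the operand. ∎

**Lemma 2.** *Suppose a rectangle of tiles has sides at most $s$ and at most one courier per tile. Any chosen couriers can be sent to any distinct tiles of the rectangle in $3s$ rounds. All its couriers stay inside, at most one per tile.*

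*Proof.* Extend the assignment to a permutation of the tiles. Every permutation of such a grid is a product of at most $3s$ matchings of adjacent exchanges, computable in polynomial time [8]. Use one round per matching. ∎

### B. Case 1: A single courier

**Lemma 3.** *Let a courier stand in a connected set $F$ of tiles. It can serve a sparse set of gates with sources in $F$, and return, in $O(|F|+\sum_r w_r)$ rounds. It stays in any rectangle containing $F$ and the targets.*

*Proof.* Traverse a spanning tree of $F$ depth first. At each source, carry the operand to its target along a shortest path, execute the gate, and come back. ∎

### C. Case 2: Many couriers in one region

Gates of different lengths will be assigned to squares of different sizes. For $i\in\{0,1,2\}$ and $j\ge0$, the *level-$j$ squares of family $i$* are the products of two intervals of the form

$$\big[\,4^j(z+i/3),\;4^j(z+1+i/3)\,\big),\qquad z\in\mathbb Z .$$

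Since $4i/3\equiv i/3\pmod 1$, each square of positive level consists of 16 squares of the next lower level in its family.

**Lemma 4** (cf. [13]). *If $4^j>3\|x-y\|$, then $x$ and $y$ share a level-$j$ square in some family.*

*Proof.* In each coordinate, the boundaries of the three families are distinct multiples of $4^j/3$. At most one lies between $x$ and $y$. The two coordinates therefore exclude at most two families. ∎

The following proposition is the core of the algorithm.

**Proposition 5.** *Let $R$ be a rectangle of tiles with sides at most $s$ and with $h_R$ open tiles. Let $M$ be a nonempty sparse set of gates with operands in $R$. Suppose $F\subseteq R$ contains all their sources, and every component of $F$ contains an open tile. Put*

$$\Lambda=|F|+\sum_{r\in M}w_r .$$

*Then $M$ can be served within $R$ by a 1-schedule with depth $O(s+\Lambda/h_R)$ and $O(\Lambda)$ shuttles.*

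*Proof.* If $\Lambda\le s$, apply Lemma 3 to the components of $F$ one after another, each with its own courier. Otherwise set

$$k=\min\{h_R,\lceil\Lambda/s\rceil\},\qquad U=s+\Lambda/k .$$

Then $U\le2s+\Lambda/h_R$ and $kU\le3\Lambda$. By Lemma 1, it suffices to give $O(1)$ passes, each with $O(U)$ rounds and $O(\Lambda)$ courier actions. The second bound is automatic for a pass with only $k$ couriers.

*Assigning gates to cells.* Translate the coordinates so that $R\subseteq[0,s)^2$, and let $J$ be least with $4^J\ge3s$. In each family, one level-$J$ square contains $R$. The nonempty intersections of $R$ with squares of levels $0,\dots,J$ are *cells*. In each family they form a tree with root $R$. Write $\sigma(Q)=4^j$ for a cell $Q$ of level $j$.

For a gate $r$, take the least $j\ge0$ with $4^j>3\|x_r-y_r\|$. By Lemma 4, some level-$j$ cell $Q$ contains both its tiles. Choose one and say that it *owns* $r$. Then $w_r\le\sigma(Q)\le12w_r$. We treat the three families separately, so fix one.

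*Allocating couriers.* Let $m(Q)$ be the number of gates owned by $Q$. Sparsity gives $m(Q)\le|Q|$. Define the *work* of $Q$ by

$$\lambda(Q)=|F\cap Q|+\sum_{Q'}m(Q')\sigma(Q'),$$

where $Q'$ runs over $Q$ and its descendants. Thus $\lambda(R)\le12\Lambda$.

Give the root the real-valued share $\kappa(R)=k$. Divide the share of each cell among its children in proportion to their work. If their total work is zero, give them all share zero.

Put $\theta(Q)=\lambda(Q)/\kappa(Q)$ when $\kappa(Q)>0$. The children of $Q$ have total work $\lambda(Q)-m(Q)\sigma(Q)$. Hence a child $C$ with positive share satisfies

$$\theta(C)=\theta(Q)-\frac{m(Q)\sigma(Q)}{\kappa(Q)} . \tag{2}$$

Call a cell *heavy* if $\kappa\ge1$ and *light* otherwise. Ancestors of heavy cells are heavy. Along any downward path of heavy cells, (2) telescopes to

$$\sum_Q\frac{m(Q)\sigma(Q)}{\kappa(Q)}\le\theta(R)\le\frac{12\Lambda}{k}. \tag{3}$$

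The *leaves* are the light children of heavy cells and the heavy cells of level 0. They partition $R$. Each level has at most $k$ heavy cells, and hence at most $16k$ leaves. Also, $\theta$ does not increase downward. Therefore

$$\sum_{C\text{ a leaf}}\sigma(C)=O(ks),\qquad \lambda(C)\le\frac{12\Lambda}{k}\ \text{ for every light leaf }C. \tag{4}$$

*Pass 1: gates owned by heavy cells.* Take $k$ couriers from distinct open tiles and work from the root downward. We maintain that a heavy cell $Q$, when reached, contains at least

$$k(Q)=\min\{\lfloor\kappa(Q)\rfloor,|Q|\}$$

couriers, at most one per tile.

Serve the gates owned by $Q$ in batches of $k(Q)$. For each batch, apply Lemma 2 once to reach the sources and once to reach the targets. Then apply it again to put $k(C)$ couriers into each heavy child $C$. This is possible because $\sum_C k(C)\le k(Q)$. The children then proceed in parallel.

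If $k(Q)=|Q|$, one batch suffices. Otherwise $k(Q)\ge\kappa(Q)/2$. The number of rounds spent at $Q$ is therefore

$$O\big(\sigma(Q)+m(Q)\sigma(Q)/\kappa(Q)\big).$$

Along a downward path, the first terms form a geometric series with sum $O(s)$. The second terms are bounded by (3). The pass takes $O(U)$ rounds.

Every remaining gate is owned by a light leaf $C$ or by one of its descendants. Call the gate *inner* if the component of $F$ containing its source lies within $C$, and *outer* otherwise.

*Pass 2: inner gates.* In each light leaf $C$, take the components of $F$ contained in $C$ one after another. Serve the inner gates of each by Lemma 3, using a courier from that component. This takes $O(\lambda(C))=O(U)$ rounds, with one courier active at a time. All light leaves work in parallel, with $O(\Lambda)$ actions in total. No tile holds more than two couriers.

*Pass 3: outer gates.* The *ring* of a leaf consists of its first and last rows and columns of tiles. Let $H$ be the union of all rings. Each ring is connected, and adjacent leaves have adjacent ring tiles. Thus $H$ is connected, and $|H|=O(ks)$ by (4).

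Choose an *anchor* on the ring of each light leaf $C$. The source of an outer gate in $C$ is connected to the ring within $F\cap C$, since its component of $F$ leaves $C$. By Lemma 3, a courier at the anchor can serve all these gates and return in $O(\sigma(C)+\lambda(C))$ rounds, without leaving $C$.

Give every tile of $H$ weight 1, and add $\sigma(C)+\lambda(C)$ at the anchor of $C$. By (4), each weight is $O(U)$ and the total is $O(kU)$. Choose $\beta=O(U)$ at least as large as every weight and as the total divided by $k$.

Root a spanning tree of $H$, and repeatedly detach a deepest subtree of weight at least $\beta$. A vertex has at most four children, so each detached piece weighs at most $5\beta$. Any remainder weighs less than $\beta$. Since the total is at most $k\beta$, we obtain at most $k$ disjoint connected pieces.

Take $k$ couriers and use Lemma 2 to send one into each piece. Each traverses its piece and serves a leaf upon first reaching its anchor. This takes $O(U)$ rounds. A tile can hold only the courier of its piece, the courier serving its leaf, and one idle courier. The capacity of three is respected. ∎

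### D. Case 3: An arbitrary layer

Vacancies may be distributed very unevenly, so we must decide how far to look for them. Call an integer $T\in\{1,\dots,L\}$ *admissible* if every pending gate has $d_r\le T$ and has its source within tile distance $T$ of an open tile. The value $T=L$ is always admissible.

For each admissible $T$, Courier builds a schedule by processing the sparse classes in turn:

1. Partition the tile grid into $T\times T$ *boxes*, truncated at the border. Let $B^{(i)}$ be the rectangle of tiles within distance $iT$ of a box $B$. Let $M_B$ be the gates of the class with source in $B$. Ignore boxes with $M_B$ empty.
2. Find a set $F_B\subseteq B^{(3)}$ containing these sources, such that each component contains an open tile. Contracting the open tiles makes this a Steiner tree problem. The minimum-spanning-tree 2-approximation [17] gives $|F_B|$ within a constant factor of the minimum possible.
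3. Color the boxes by their two indices modulo 7. Boxes of one color have disjoint regions $B^{(3)}$. For each color in turn, apply Proposition 5 to all these regions in parallel, with $s=7T$.

Courier outputs the shallowest of these schedules. Every step takes time polynomial in $N$.

Let $\Lambda_B=|F_B|+\sum_{r\in M_B}w_r$, and let $h_B$ count the open tiles of $B^{(3)}$. For a given $T$, each sparse class costs

$$O\Big(T+\max_B\frac{\Lambda_B}{h_B}\Big)\text{ cycles}\qquad\text{and}\qquad O\Big(\sum_B\Lambda_B\Big)\text{ shuttles}. \tag{5}$$

### E. Special case: Long pushes

With long pushes, one vacancy can work in many tiles at once. Walking it along a simple path with $j$ edges takes $\lceil j/\ell\rceil$ cycles, or one cycle if $\ell=\infty$. Other vacancies on the path merely split a push into shorter disjoint pushes.

**Lemma 6.** *Let $V_1,\dots,V_p$ be disjoint rectangles of sites, each consisting of one tile or two adjacent tiles. Suppose consecutive rectangles contain adjacent tiles, each tile holds at most three marked objects, and a courier stands at $a_1\in V_1$. Then there are filler sites $a_i\in V_i$, $i>1$, with the following property. Arbitrary even permutations of all the sets $V_i\setminus\{a_i\}$ can be applied together in $O(1+p/\ell)$ cycles with $O(p)$ shuttles.*

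*Proof.* Successively choose $b_i\in V_i\setminus\{a_i\}$ and a neighboring filler site $a_{i+1}\in V_{i+1}$. At least five disjoint edges cross the common tile boundary. At most three end at a marked object in $V_{i+1}$, and at most one starts at $a_i$, so a choice exists. Choose any $b_p\ne a_p$ in $V_p$.

Let $X_i$ and $Y_i$ be simple paths from $a_i$ to $b_i$ in $V_i$. Walk the courier forward along $X_1,\dots,X_p$, and then backward along $Y_p,\dots,Y_1$, using the edges $b_ia_{i+1}$ in between. Both trips are simple paths of length $O(p)$.

The excursion beyond $b_i$ restores the content of $a_{i+1}$ and has no net effect on $V_i$. Thus, in every $V_i$ simultaneously, the round trip acts as the closed walk $X_iY_i^{-1}$.

We show that such walks generate all even permutations. Drop the index $i$. Since $V$ is 2-connected, its sites can be numbered with $a$ first and $b$ last so that every other site has a lower and a higher neighbor [18]. For each site $v$, fix increasing paths $P_v$ from $a$ to $v$ and $P'_v$ from $v$ to $b$.

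Retracing a step has no effect. Every closed walk at $a$ is therefore equivalent to a product of walks $P_u\,e\,P_v^{-1}$ and their inverses, where $e=uv$ is an increasing edge. Each of these is equivalent to

$$(P_u\,e\,P'_v)\,(P_vP'_v)^{-1}.$$

Both bracketed paths are increasing, and hence simple. By the puzzle fact, every even permutation is thus a product of walks of the form $XY^{-1}$.

There are finitely many choices of $(V,a,b)$, so $O(1)$ factors suffice. Pad shorter products with factors having $X_i=Y_i$. ∎

## V. Analysis and Evaluations

### A. Comparison with optimal schedules

> ***How far can Courier be from the best schedule for a given layer?***

**Theorem 1.** *For every layer and every placement with $h\ge1$, Courier computes in deterministic polynomial time a 1-schedule that restores the placement. It has*

$$O(S^*)\text{ shuttles}\qquad\text{and}\qquad\text{depth }O(\ell D^*_\ell)\text{ for every finite }\ell .$$

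The proof rests on a local lower bound.

**Lemma 7.** *Fix an admissible $T$, a sparse class and a box $B$. Take any schedule for the layer, and let $S(B)$ count its shuttles that start in $B^{(2)}$. Then $\Lambda_B=O(S(B))$.*

*Proof.* The operands of $r\in M_B$ begin in $B^{(1)}$, so the first $T$ shuttles of each start in $B^{(2)}$. Since $d_r\le T$, (1) shows that at least $d_r/2$ of their shuttles are counted. Different gates have different operands, so

$$\sum_{r\in M_B}w_r\le4S(B).$$

It remains to exhibit a candidate for $F_B$ of size $O(S(B))$. Let $X$ be the set of tiles of $B^{(2)}$ in which a shuttle starts. Then $|X|\le S(B)$. Divide $X$ into *groups*, which are its components when diagonally touching tiles also count as connected.

For each $r\in M_B$, some operand is shuttled. Its first shuttle starts in a tile $z_r\in\{x_r,y_r\}$, which lies in $X\cap B^{(1)}$. Follow the vacancy responsible for this shuttle backward in time. Every site on its walk, apart from its initial site, is the start of a shuttle. There are two possibilities.

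- The walk stays in $B^{(2)}$ until its initial site is reached. Then the group of $z_r$ contains or touches an open tile of $B^{(3)}$.
- The walk leaves $B^{(2)}$ earlier. Then the group has at least $T$ tiles. By admissibility, $O(T)$ additional tiles of $B^{(3)}$ join it to an open tile.

So each group containing some $z_r$ can be joined to an open tile at a cost proportional to its size. Making the group connected through horizontal and vertical steps at most doubles its size. Finally, join each $x_r$ to $z_r$ with $O(w_r)$ tiles. The resulting candidate has size $O(S(B))$, and hence so does $F_B$. ∎

*Proof of Theorem 1.* Apply Lemma 7 to a schedule with $S^*$ shuttles. Each tile lies in at most 25 regions $B^{(2)}$, so $\sum_B\Lambda_B=O(S^*)$. By (5), the schedule built for *every* admissible $T$ uses $O(S^*)$ shuttles.

Now take an $\ell$-schedule of depth $D=D^*_\ell$, and put $T=\min(4\ell D,L)$. In this schedule each qubit takes at most $D$ steps, so $d_r\le2D+1$. Each vacancy takes at most $\ell D$ steps, and some vacancy visits the initial site of an operand of each pending gate. Every source is therefore within $\ell D+d_r\le4\ell D$ of an open tile. Thus $T$ is admissible.

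A vacancy that causes a shuttle starting in $B^{(2)}$ must have begun in $B^{(3)}$. This holds because either $\ell D\le T$ or $B^{(3)}$ is the whole array. There are at most $81h_B$ such vacancies, so $S(B)\le81h_B\ell D$.

Lemma 7 now gives $\Lambda_B/h_B=O(\ell D)$. By (5), the schedule for this $T$ has depth $O(\ell D)$, and the output is no deeper. ∎

### B. Behavior with long pushes

> ***How many vacancies are needed when a long push takes only one cycle?***

**Theorem 2.** *Consider a layer of two-qubit gates with maximum operand distance $d$, and let $h\ge1$. The following schedules are computable in polynomial time and restore the placement.*

*(a) For every $\ell$, an $\ell$-schedule with depth $O\big(L+dN/(h\ell)\big)$ and $O(LN)$ shuttles.*

*(b) An $\infty$-schedule with depth $O(d)$, which is $O(D^*_\infty)$.*

*Proof.* (a) Let there be $K$ tiles, of which $h'\ge h/81$ are open. Take two serpentine paths through the tile grid from the same corner, one along rows and one along columns. Put

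$$g=\big\lceil K/\lceil h'/2\rceil\big\rceil=O(N/h).$$

Call every $g$-th tile of either path, beginning with the corner, a *station*. There are at most $2\lceil h'/2\rceil-1\le h'$ stations. Cut each path into segments of at most $g$ tiles, each beginning at a station.

Take the least $j$ with $4^j>3d$. By Lemma 4, the source and target of each gate share a level-$j$ square in some family. Assign the gate to one such family, and use one pass for each sparse class and family. Begin the pass by sending one courier to each station. By Lemmas 1 and 2, this takes $O(L)$ cycles and $O(LN)$ shuttles.

Apply the grid routing of [8] to all level-$j$ squares in parallel, truncating them at the border. It gives $O(d)$ matchings of tiles such that exchanging first operands across their edges takes every first operand to its target. Second operands and couriers stay in their tiles. Each tile therefore holds at most three marked objects.

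To implement one matching, treat its horizontal and vertical edges separately. A horizontal edge joins consecutive tiles of the row path, and a vertical edge joins consecutive tiles of the column path. Within each segment, merge the matched pairs into rectangles and apply Lemma 6, correcting parity with filler. All segments work in parallel. An edge between two segments touches a station, so it is handled as in Lemma 1.

Each matching costs $O(1+g/\ell)$ cycles and $O(N)$ shuttles. A final application of Lemma 6, with single tiles, makes the operands of each gate adjacent. Summing these costs proves (a).

(b) First walk one vacancy into the corner tile in a single cycle. This increases operand distances by at most 2. Run the construction above with $d+2$ in place of $d$ and with the corner as the only station. No courier placement is needed, and each matching takes $O(1)$ cycles. Undo the first walk at the end.

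Conversely, a qubit moves at most one step per cycle, so $D^*_\infty\ge d/2$. ∎

### C. Qubit density

> ***What is the best possible overhead for an entire circuit as the array fills up?***

A *random circuit* has $t$ layers, each an independent, uniformly random perfect matching of the $n$ qubits, with $n$ even. A router may choose the initial placement and overlap layers. It must only preserve the order of the gates on each qubit.

**Theorem 3.** *Let the array be $L\times L$ with $L$ sufficiently large, and let $1/2\le\rho<1$ and $t\ge4$. With probability at least $1-e^{-n}$, the minimum number of shuttles for a random circuit is $\Theta(tnL)$ and, for every $\ell$, the minimum depth is*

$$\Theta\!\left(tL\Big(1+\frac1{\ell(1-\rho)}\Big)\right).$$

*Applying Theorem 2(a) to each layer attains both bounds at once.*

*Proof.* The upper bounds follow from Theorem 2(a), since $d\le L$ and $N\le2n$. A cycle contains at most $\min(n,h\ell)$ shuttles. It therefore suffices to show that every schedule has $\Omega(tnL)$ shuttles.

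Fix a large constant $q$ and assume $L\ge q$. Divide the array as evenly as possible into $q\times q$ rectangular *zones*. Each has at most $4N/q^2\le8n/q^2$ sites.

List the operations of a schedule in time order. Cut off $W=\lfloor t/4\rfloor$ consecutive *windows*, each containing $2n$ gates. A *traveler* of a window is a qubit shuttled at least $L/(4q)$ times in it. A window is *quiet* if it has at most $n/q^2$ travelers.

Two non-travelers can interact only if they begin the window in equal or touching zones. Hence every gate has an operand, its *leader*, whose partner is a traveler or begins in a zone equal to or touching the leader's. In a quiet window, a leader has at most $73n/q^2$ possible partners.

Put $I=\lceil W/2\rceil$. If a schedule has at least $I$ quiet windows, record the following data.

1. A choice of $I$ quiet windows. There are at most $4^I$ choices.
2. The number of gates of each qubit in each of the $W$ windows. In a window these numbers sum to $4n$, giving at most $2^{5nW}\le2^{10nI}$ choices. They determine the layers of each qubit's gates in every window.
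3. The starting zones and the travelers in each chosen window. There are at most $(2q^2)^{nI}$ choices.
4. Which of the $4n$ qubit–layer pairs in each chosen window are leaders, and their partners. There are at most $2^{4nI}(73n/q^2)^{2nI}$ choices.

A record specifies $2nI$ distinct gates of the circuit, together with their layers. A uniform perfect matching contains $m$ prescribed disjoint pairs with probability

$$\prod_{i=1}^m\frac1{n-2i+1}\le\big((n-1)!!\big)^{-2m/n}\le\Big(\frac{2e}{n}\Big)^m .$$

The first inequality holds because the denominators are the $m$ largest factors of $(n-1)!!$. The second uses $(n-1)!!\ge(n/2)!\ge(n/2e)^{n/2}$.

The layers are independent, so a fixed record is realized with probability at most $(2e/n)^{2nI}$. By the union bound, the probability that any record is realized is at most

$$\left(\frac{2^{16}(146e)^2}{q^2}\right)^{nI}\le e^{-n}$$

for sufficiently large $q$.

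Outside this event, every schedule has at least $W/2$ windows that are not quiet. Each contains at least $nL/(4q^3)$ shuttles, for a total of $\Omega(tnL)$. ∎

Up to constants, the optimal shuttle count per gate is thus independent of density. The optimal depth remains $\Theta(L)$ per layer exactly as long as the vacancy fraction is $\Omega(1/\ell)$.

### D. Comparison between Courier and beSnake

Any SWAP-free output of beSnake with longest push $\ell$ is an $\ell$-schedule. On every layer, Theorem 1 therefore places Courier within a constant factor of its shuttle count and within $O(\ell)$ of its depth. This remains true after any rescheduling of that output.

In the other direction, the worked examples of [1] emit one push per cycle and leave further parallelization to a later scheduler. By Theorem 3, any schedule with one push of bounded length per cycle needs $\Omega(NL)$ cycles per layer of a random circuit. At any fixed density, ours needs $O(L)$. This gap of order $N$ concerns the output before rescheduling.

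The 72% figure in [1] describes the measured running time of beSnake, which our analysis does not address. Theorem 3 shows that the optimal circuit cost has no asymptotic threshold there, or at any other fixed density below one.

## VI. Conclusion

Courier gives shuttle routing a guarantee on every layer and at every density. For bounded pushes, one schedule approximates both the shuttle count and the depth within a constant factor. For unbounded pushes, one vacancy suffices for asymptotically optimal depth on two-qubit gates. On random circuits, the bounds are tight against routers that see the entire circuit.

Several questions remain. Our constants are large, mainly because of the many sequential passes, and we claim no advantage over beSnake at present device sizes. For arbitrary circuits, the guarantee is per layer, and a router that exploits structure across layers may do better. It is open whether the factor $\ell$ can be removed from the depth guarantee for intermediate push lengths. Finally, beSnake supports irregular topologies, link-dependent noise and optional SWAPs. Extending the guarantees to those features would bring them closer to hardware.
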